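\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\sm}{\setminus}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\asc}{\mathrm{AugSmallCuts}}

\title{Optimal Growth Rates for the Primal-Dual Method\\ on Pliable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal, Cheriyan, Grout and Ibrahimpur (Algorithmica, 2024) gave a $16$-approximation algorithm for the $f$-connectivity problem when $f$ is a pliable function with property~$(\gamma)$. The best ratio known for this class was $7$. For a subclass that includes the small cuts of a graph, Nutov and Koren recently obtained $(3+\sqrt{37})/2\approx4.541$.

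Our main result is an approximation ratio of $9/2$ for the whole class, using the same subroutine as the original theorem. The algorithm raises the dual variables of the minimal violated sets at different rates, and no choice of rates gives a better constant in the standard analysis. We prove three further results.

(1)~The unmodified primal-dual algorithm has ratio exactly $5$ on this class.

(2)~The integrality gap of the cut LP exceeds $2$, even for small cuts.

(3)~Without property~$(\gamma)$, the integrality gap is $\Theta(\log n)$, a matching approximation algorithm exists, and achieving any constant ratio is NP-hard.
\end{abstract}

\section{Introduction}

Many algorithms in network design grow a dual solution on the minimal violated sets, buy the edges that become tight, and finally discard redundant edges. Williamson, Goemans, Mihail and Vazirani \cite{WGMV} (abbreviated WGMV) proved that this method has ratio $2$ for uncrossable requirements. Bansal, Cheriyan, Grout and Ibrahimpur \cite{BCGI} (abbreviated BCGI) showed that the ratio stays bounded for a larger class, in which a minimal violated set may cross other violated sets. Their theorem leads to two questions. What is the best constant that the method can give for this class? Is their extra hypothesis, property~$(\gamma)$, needed by every algorithm or only by the WGMV algorithm? We address both.

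\subsection{The $f$-connectivity problem}

The input is a graph $G=(V,E)$ on $n$ nodes, costs $c\in\mathbb{Q}_{\ge0}^E$, and a function $f:2^V\to\{0,1\}$. An edge \emph{covers} $S\subseteq V$ if it has exactly one end in $S$, and $\delta_F(S)$ is the set of edges of $F$ that cover $S$. The set $S$ is \emph{violated} w.r.t.\ $F\subseteq E$ if $f(S)=1$ and $\delta_F(S)=\emptyset$. We seek a cheapest $F$ that leaves no set violated. We assume that $E$ is feasible, so $f(\emptyset)=f(V)=0$. The \emph{cut LP} is
\[
\lp=\min\{c^{\top}x:\ x\ge0,\ x(\delta_E(S))\ge f(S)\text{ for all }S\subseteq V\}.
\]
The function $f$ is \emph{pliable} if, whenever $f(A)=f(B)=1$, at least two of $A\cap B$, $A\cup B$, $A\sm B$, $B\sm A$ have value $1$. Sets $A,B$ \emph{cross} if $A\cap B$, $A\sm B$, $B\sm A$ and $V\sm(A\cup B)$ are non-empty.

\medskip\noindent\textbf{Property $(\gamma)$.} Let $F\subseteq E$. If a minimal violated set $C$ crosses two violated sets $S_1\subsetneq S_2$ (all w.r.t.\ $F$), then $S_2\sm(S_1\cup C)$ is empty or violated.

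\medskip
As in \cite{BCGI}, our only access to $f$ is a \emph{subroutine} that, given $F\subseteq E$, lists the minimal violated sets w.r.t.\ $F$. Polynomial time includes polynomially many calls to it.

\subsection{Our main result}

\begin{theorem}\label{thm:main}
Let $f$ be a pliable function with property~$(\gamma)$. A feasible solution of cost at most $\frac92\,\lp$ can be computed in polynomial time. Moreover, the unmodified WGMV algorithm returns a solution of cost at most $5\,\lp$.
\end{theorem}

The bound $5$ is tight for the WGMV algorithm, by an example of Nutov \cite{Ntight}. To reach $9/2$ we raise each minimal violated set $C$ at its own rate $w(C)$. The standard analysis then gives ratio $\rho$ provided that, in every iteration, every inclusion-wise minimal edge-set $J$ covering the violated sets satisfies
\begin{equation}\label{eq:key}
\sum_C w(C)\,|\delta_J(C)|\ \le\ \rho\sum_C w(C),
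\end{equation}
where $C$ ranges over the minimal violated sets. Our rates are optimal for this inequality.

\begin{theorem}\label{thm:rates}
For every $\rho<9/2$ there is a pliable function with property~$(\gamma)$, given by the small cuts of a capacitated cycle, for which no non-zero rates $w\ge0$ satisfy \eqref{eq:key} for all minimal $J$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:rates} in Appendix~\ref{app:rates}.

\subsection{Application: Augmenting a Family of Small Cuts}

In the $\asc$ problem, $f(S)=1$ iff $\emptyset\ne S\ne V$ and the cut of $S$ in a given capacitated graph on $V$ has capacity below a given threshold. The edges of $E$ are then called \emph{links}. BCGI prove that this $f$ is pliable, has property~$(\gamma)$, and has a polynomial-time subroutine.

\begin{corollary}
There is a $9/2$-approximation algorithm for $\asc$.
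\end{corollary}

One might hope that some other algorithm matches the bound $2\,\lp$ known for uncrossable functions. Appendix~\ref{app:gap} shows that this is impossible.

\begin{theorem}\label{thm:gap}
There are instances of $\asc$ whose integrality gap tends to $136/67>2.029$.
\end{theorem}

We do not determine the integrality gap under property~$(\gamma)$; it lies between $136/67$ and $9/2$. Theorem~\ref{thm:rates} does not rule out a better ratio by a different method.

\subsection{Pliable functions without property $(\gamma)$}

BCGI show that without property~$(\gamma)$ the WGMV algorithm can be off by a factor of $\Omega(\sqrt n)$. This leaves open what other algorithms can do.

\begin{theorem}\label{thm:pliable}
For the class of all pliable functions, the following hold.
\begin{enumerate}[(i)]
\item A solution of cost at most $2(1+\ln n)\,\lp$ can be computed in polynomial time.
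\item The integrality gap is $\Omega(\log n)$, even when $G$ is a path with unit costs.
\item For every constant $\rho$, finding a $\rho$-approximate solution is NP-hard, even for explicitly described functions with a polynomial-time subroutine.
\end{enumerate}
\end{theorem}

Part (i) is proved in Section~\ref{sec:log}, and parts (ii) and (iii) in Appendix~\ref{app:pliable}.

\subsection{Related work}

For pliable functions with property~$(\gamma)$, Nutov improved the ratio $16$ to $10$ \cite{N10} and then to $7$ \cite{N7}; see also Bansal \cite{B}. Bansal introduced the \emph{sparse} families, in which a violated set crosses at most one minimal violated set, and \cite{N7} proves ratio $6$ when sparsity is assumed in addition. Simmons, Bansal and Cheriyan \cite{SBC} proved ratio $5$ for a subclass that contains the small cuts. They use sparsity and a strengthening $(\gamma^*)$ of property~$(\gamma)$. We show in Lemma~\ref{lem:gamma} that both of these follow from property~$(\gamma)$. Consequently, the configurations given in \cite{N7} as tight for $7$ and $6$ cannot arise from a function with property~$(\gamma)$. For instance, the first has a violated set that crosses two minimal ones.

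The closest work is that of Nutov and Koren \cite{NK}. They introduced non-uniform rates for this problem and proved ratio $(3+\sqrt{37})/2$ for \emph{strongly pliable} families, a subclass of the families with property~$(\gamma)$ that does not contain all uncrossable families. They choose between two rates using a ``hitting forest'' on the minimal violated sets. Our forest is the analogue of theirs in the general setting. The recursion that defines our rates, and the counting that goes with it, are new. The tree of witness sets and the accounting on it go back to \cite{WGMV,BCGI}.

The proof of Theorem~\ref{thm:pliable}(i) follows the greedy scheme of Klein and Ravi \cite{KR}. The families in Appendix~\ref{app:pliable} are modelled on the cylinder example of \cite[Appendix~A]{BCGI}. Placing requirements at geometrically spaced scales along paths is an idea from the hardness proofs of Chuzhoy, Gupta, Naor and Sinha \cite{CGNS}. Nested cuts combined with blocks of consecutive nodes, as in Appendix~\ref{app:gap}, also appear in a bad example for iterative rounding \cite{SBC2}.

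\section{Preliminaries}

\subsection{Violated sets and active sets}\label{sec:active}

Let $f$ be pliable, fix $F\subseteq E$, and let $\F$ be the family of violated sets. An edge that covers one of $A\cap B$, $A\cup B$, $A\sm B$, $B\sm A$ also covers $A$ or $B$. Hence $\F$ is pliable: for $A,B\in\F$, at least two of these four sets are in $\F$.

The minimal members of $\F$ are called \emph{active}, and $\C$ is the family of active sets. We write $\C(S)=\{C\in\C:C\subseteq S\}$. A set $S$ with $\C(S)=\emptyset$ is not in $\F$. We say that $S$ \emph{splits} $C$ if $\emptyset\ne S\cap C\ne C$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item If $S\in\F$ splits $C\in\C$, then $S\sm C,\ S\cup C\in\F$, and $S$ crosses $C$. The active sets are pairwise disjoint.
\item If $A,B\in\F$ and $\C(A)=\C(B)$, then $A\cap B,\ A\cup B\in\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the minimality of $C$, neither $C\cap S$ nor $C\sm S$ is in $\F$. So the other two sets are, and they differ from $\emptyset$ and $V$. Since $S\sm C\in\F$, the set $S$ is not active.
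(ii) Neither $A\sm B$ nor $B\sm A$ contains an active set.
\end{proof}

A \emph{cover} of $\F$ is a subset of $E$ that covers every member of $\F$. We use the following result of BCGI; see also the proof in \cite{NK}.

\begin{lemma}[\cite{BCGI}]\label{lem:witness}
If $J$ is an inclusion-wise minimal cover of a pliable family $\F$, then there is a laminar family $\{S_e:e\in J\}\subseteq\F$ of \emph{witness sets} with $\delta_J(S_e)=\{e\}$ for all $e\in J$.
\end{lemma}

\subsection{The primal-dual algorithm with rates}\label{sec:pd}

The dual of the cut LP maximizes $\sum_S y_S$ over the sets with $f(S)=1$, subject to $y\ge0$ and $\sum_{S:e\in\delta_E(S)}y_S\le c_e$ for each edge $e$. An edge is \emph{tight} if its constraint holds with equality.

The first stage starts with $F=\emptyset$ and $y=0$. Each iteration chooses rates $w(C)>0$ for the active sets. It raises each $y_C$ at rate $w(C)$, possibly for zero time, until an edge covering an active set is tight, and adds one such edge to $F$. Once $F$ is feasible, the second stage scans its edges in reverse order and deletes each edge that is not needed for feasibility. The WGMV algorithm is the case $w\equiv1$.

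Let $F'$ be the output. Its edges are tight, so $c(F')=\sum_S y_S|\delta_{F'}(S)|$. Consider an iteration that starts with the edge-set $F$. The edges of $J=F'\sm F$ were scanned while all of $F$ was present, so $J$ is a minimal cover of the sets violated w.r.t.\ $F$. Also, $\delta_{F'}(C)=\delta_J(C)$ for each active set $C$. Hence, if \eqref{eq:key} holds in every iteration, then $c(F')\le\rho\sum_S y_S\le\rho\,\lp$.

\section{A $9/2$-Approximation Algorithm for Pliable Functions with Property $(\gamma)$}\label{sec:main}

Throughout this section, $f$ is pliable with property~$(\gamma)$. We fix an iteration, and with it $F$, $\F$ and $\C$. We first arrange the active sets in a forest and read the rates off this forest. We then bound the unweighted sum $\sum_C|\delta_J(C)|$ by induction on the tree of witness sets. Finally, we deduce \eqref{eq:key} by induction on the forest.

\subsection{Consequences of property $(\gamma)$}

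\begin{lemma}\label{lem:gamma}
\begin{enumerate}[(i)]
\item Every set in $\F$ splits at most one active set.
\item Suppose that $S_0,\dots,S_k\in\F$ all split $C\in\C$, where $k\ge1$ and $S_1,\dots,S_k$ are pairwise disjoint proper subsets of $S_0$. Then $S_0\sm(C\cup S_1\cup\dots\cup S_k)$ is empty or in $\F$.
\item If $A\in\F$ splits $C\in\C$, $B\in\F$ splits $C'\in\C$, and $\C(A)=\C(B)$, then $C=C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $S$ splits distinct active sets $C,C'$. Then $S\sm C\subsetneq S$ are in $\F$ and both cross $C'$. By property~$(\gamma)$, the non-empty set $S\sm((S\sm C)\cup C')=S\cap C$ is in $\F$. This contradicts the minimality of $C$.

(ii) Let $Z_i=S_0\sm(C\cup S_1\cup\dots\cup S_i)$. We use induction on $i$; the case $i=1$ is property~$(\gamma)$. Let $i\ge2$ and $Z_i\ne\emptyset$, so that $Z_{i-1}\in\F$. The set $S_i\sm Z_{i-1}=S_i\cap C$ is not in $\F$. So either $Z_{i-1}\sm S_i=Z_i$ is in $\F$, or $S_i\cup Z_{i-1}$ is. In the second case, property~$(\gamma)$ applied to $S_i\subsetneq S_i\cup Z_{i-1}$ gives $Z_i\in\F$.

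(iii) Suppose that $C\ne C'$. By (i) and $\C(A)=\C(B)$, the set $A$ is disjoint from $C'$ and $B$ is disjoint from $C$. So $A\cup B$ splits both. But $A\cup B\in\F$ by Lemma~\ref{lem:basic}(ii), contradicting (i).
\end{proof}

\subsection{The forest and the rates}

For each $L\in\C$ we run the following \emph{probe}. Start with $K=F$ and $S=L$. While $S$ splits no member of $\C$, look for an edge $e\in\delta_E(S)$ such that some minimal violated set $S'$ w.r.t.\ $K+e$ has $\C(S')=\{L\}$. If there is one, replace $K$ by $K+e$ and $S$ by $S'$; otherwise stop.

In each step, $S'$ contains a minimal violated set w.r.t.\ $K$. That set contains $L$, so it equals $S$. Thus $S$ grows strictly and contains both ends of every edge of $K\sm F$. In particular, the probe takes polynomial time.

If the final set $S$ splits some $C\in\C$, we put $\pi(L)=C$ and $S_L=S$. We call $C$ the \emph{$\pi$-parent} of $L$, and $L$ a \emph{$\pi$-child} of $C$. Otherwise $L$ is a \emph{root}. By Lemma~\ref{lem:gamma}(i), the only active sets that meet $S_L$ are $L$ and $\pi(L)$.

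\begin{lemma}\label{lem:probe}
Let $J$ be a cover of $\F$. Let $Z\subseteq X$ be sets in $\F$ such that $\C(X)=\{L\}$ and $X$ splits $C\in\C$. Suppose that every edge of $J$ with an end in $Z$ has both ends in $X$, and that $\delta_J(Z)$ is a single edge whose end outside $Z$ lies in $C$. Then $\pi(L)=C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gamma}(iii), it suffices to show that $L$ is not a root. Suppose that the probe stops at a pair $K,S$ where $S$ meets no active set other than $L$. By Lemma~\ref{lem:basic}(ii), both $S\cap Z$ and $S\cup X$ are in $\F$.

Let $g\in J$ cover $S\cap Z$. Both ends of $g$ lie in $X$. The end outside $S\cap Z$ is not in $S$, since otherwise $g$ would cover $Z$ and this end would lie in $C\cap S=\emptyset$. So $g\in\delta_E(S)$. Now $S\cup X$ is violated w.r.t.\ $K+g$, and $\C(S\cup X)=\{L\}$. Hence the probe could have continued with $g$, a contradiction.
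\end{proof}

A \emph{branch with top $v$} is a subfamily of $\C$ that contains $v$ and contains the $\pi$-parent of each of its other members; in particular, those members are not roots.

\begin{lemma}\label{lem:forest}
\begin{enumerate}[(i)]
\item The map $\pi$ has no cycle.
\item If $X\in\F$ splits $C\in\C$, and $\C(X)$ is a branch whose top $v$ is not a root, then $\pi(v)=C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with an absorption step. Let $A\in\F$ split $D\in\C$, and let $L\in\C$ satisfy $L\notin\C(A)\cup\{D\}$ and $\pi(L)\in\C(A)$. Then $A\cap S_L$ contains no active set, and $A\sm S_L$ splits both $D$ and $\pi(L)$. Neither is in $\F$, so $A\cup S_L\in\F$. This set splits $D$, and $\C(A\cup S_L)=\C(A)\cup\{L\}$.

(i) Suppose that $v_1,\dots,v_k$ are distinct, with $\pi(v_i)=v_{i+1}$ for $i<k$ and $\pi(v_k)=v_1$. We construct sets $A_1,\dots,A_k\in\F$ such that $A_i$ splits $v_i$ and $\C(A_i)=\{v_{i+1},\dots,v_k\}$. This is a contradiction for $i=k$.

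To get $A_1$, start from $S_{v_k}$ and absorb $v_{k-1},\dots,v_2$. Given $A_i$ with $i<k$, the set $A_i\cap S_{v_i}$ splits both $v_i$ and $v_{i+1}$, and $S_{v_i}\sm A_i$ contains no active set. Hence $A_{i+1}=A_i\sm S_{v_i}$ is in $\F$, and it has the required properties.

(ii) By (i), all members of $\C(X)$ descend from $v$, and $\pi(v)$ is not among them. Start from $S_v$ and absorb the other members from the top down. This gives $A\in\F$ that splits $\pi(v)$ and has $\C(A)=\C(X)$. Now apply Lemma~\ref{lem:gamma}(iii).
\end{proof}

\paragraph{The rates.} We process the forest from the leaves up, and give each non-root $C$ a number $t(C)$. Let $t_1\ge t_2$ be the two largest $t$-values among the $\pi$-children of $C$, where missing values are $0$. Put
\begin{equation}\label{eq:rates}
\begin{aligned}
\eta(C)&=t_2/3,\qquad t(C)=\tfrac12-t_1+\tfrac16t_2 &&\text{if $C$ is not a root},\\
\eta(C)&=2t_2/3 &&\text{if $C$ is a root}.
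\end{aligned}
\end{equation}
The rate of $C$ is $w(C)=1-\eta(C)$. By induction, $0\le t(C)\le\frac12$ and $0\le\eta(C)\le\frac13$. All these numbers have polynomial bit length.

\subsection{Counting incidences}

Fix a minimal cover $J$ of $\F$, and write $d(C)=|\delta_J(C)|$. Let $H$ be the set of edges of $J$ that cover some active set. An \emph{incidence of $C$} is an end of an edge of $H$ that lies in $C$, counted once for each such edge. No edge of $H$ has both ends in the same active set, so $C$ has exactly $d(C)$ incidences.

Let $\Ls$ consist of $V$ and the witness sets of the edges of $H$ given by Lemma~\ref{lem:witness}. We view $\Ls$ as a tree with root $V$. The \emph{bag} of $X\in\Ls$ is the set of nodes of $X$ that lie in no child of $X$. For $X\ne V$, let $e_X$ be the edge of $J$ that covers $X$. It covers no other member of $\Ls$. So its \emph{inner end} is in the bag of $X$, and its \emph{outer end} is in the bag of the parent of $X$.

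We say that $X$ \emph{owns} $C\in\C$ if $X$ is the smallest member of $\Ls$ containing $C$. If $X$ splits $C$, then $C$ is the \emph{color} of $X$; it is unique by Lemma~\ref{lem:gamma}(i). The following observation is used throughout:
\begin{quote}
$(*)$\quad An active set that meets the bag of $X$, or is the color of a child of $X$, is either owned by $X$ or is the color of $X$.
\end{quote}
Indeed, such an active set meets $X$ and lies inside no child of $X$.

An \emph{arm} of a non-root $v\in\C$ is a set $M\in\Ls$ of color $\pi(v)$ such that $\C(M)$ is a branch with top $v$, and $M$ contains at least three incidences of $\pi(v)$. We call $v$ \emph{attached} if it has an arm, and we fix one arm for each attached $v$. Let $a(C)$ be the number of attached $\pi$-children of $C$. Their arms are pairwise disjoint, because $\Ls$ is laminar and none of them contains another. Hence
\[
d(C)\ge3a(C).
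\]
Let $\B$ be the family of those $v$ that have an arm $M$ with $\C(M)=\{v\}$. For such $v$ we have $a(v)=0$. Indeed, an arm of a $\pi$-child of $v$ would split $v$, so it would lie inside $M$ and put a second active set in $M$.

Let $o(C)=2$ if $C$ is neither a root nor attached, and $o(C)=1$ otherwise. Define
\[
\beta(C)=\begin{cases}
1&\text{if }C\in\B,\\
-1&\text{if }a(C)\ge2\text{ and }d(C)<3a(C)+o(C),\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:count}
$\sum_{C\in\C}d(C)\le\sum_{C\in\C}(4+\beta(C))$.
\end{lemma}
\begin{proof}
For $X\in\Ls$, let $\ex(X)$ be $\sum_{C\in\C(X)}(4+\beta(C))$ minus the number of incidences in $X$. We must show that $\ex(V)\ge0$.

Let $\kappa(Z)=\ex(Z)-1$ if the outer end of $e_Z$ is in an active set, and $\kappa(Z)=\ex(Z)$ otherwise. Let $\iota(X)=1$ if $X\ne V$ and the inner end of $e_X$ is in an active set, and $\iota(X)=0$ otherwise. Then
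\begin{equation}\label{eq:rec}
\ex(X)=\sum_{C\text{ owned by }X}(4+\beta(C))+\sum_{Z\text{ child of }X}\kappa(Z)-\iota(X).
\end{equation}

A set $X\ne V$ of $\Ls$ is \emph{plain} if it has no color. If it has color $C$, it is \emph{anchored} when the inner end of $e_X$ lies in $C$, and \emph{loose} otherwise. A loose set $X$ of color $C$ is \emph{capped} by its parent $M$ if $X$ is the only child of $M$, the set $M$ is anchored with color $C$ and owns nothing, and the outer end of $e_X$ is in $C$. In that case $\C(M)=\C(X)$, and the bag of $M$ contains two incidences of $C$.

We prove the following from the leaves up.
\begin{enumerate}[(a)]
\item If $X$ is plain, then $\ex(X)\ge3$. Moreover, $\ex(X)\ge4$ unless $\C(X)=\{L\}$ with $L\notin\B$.
\item If $X$ is loose, then $\ex(X)\ge2$. Moreover, $\ex(X)\ge3$ if $X$ is capped.
\item If $X$ is anchored, then $\ex(X)\ge1$.
\end{enumerate}
These give $\kappa\ge2$ for plain sets, $\kappa\ge1$ for loose sets, and $\kappa\ge0$ for anchored sets. Also, $\kappa(Z)=0$ is possible only if $Z$ is anchored and the outer end of $e_Z$ lies in an active set other than the color of $Z$. In particular, \eqref{eq:rec} then gives $\ex(V)\ge0$.

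\medskip\noindent\textbf{Case 1: $X$ owns no active set.}
Then $X$ has a child. If $X$ is plain, then by $(*)$ its children are plain and its bag meets no active set. So $\ex(X)$ is the sum of their $\ex$-values, and (a) follows.

Now let $X$ have color $C$. By $(*)$, no other active set meets the bag, and each child is plain or has color $C$. Hence $\kappa\ge1$ for every child. If no child is plain, then the bag of $X$ lies inside $C$. Otherwise, by Lemma~\ref{lem:gamma}(ii), the part of the bag outside $C$ would be in $\F$ and would contain an active set owned by $X$.

Suppose that $X$ is loose. Then $\iota(X)=0$ and the bag is not inside $C$. So $X$ has a plain child $Z$, and $\ex(X)\ge\kappa(Z)\ge2$. If $\ex(X)=2$, then $Z$ is the only child, the outer end of $e_Z$ is in $C$, and $\C(X)=\{L\}$ with $L\notin\B$. Lemma~\ref{lem:probe} gives $\pi(L)=C$. If $X$ were capped by $M$, then $M$ would contain three incidences of $C$, so $L$ would be in $\B$. This proves (b).

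Suppose that $X$ is anchored. By \eqref{eq:rec}, (c) can fail only if $X$ has a single child $Z$ and $\kappa(Z)=1$. Then $Z$ is not plain, so the bag of $X$ lies inside $C$, and so does the outer end of $e_Z$. Hence $Z$ is loose and capped by $X$. By (b) we get $\kappa(Z)\ge2$, a contradiction.

\medskip\noindent\textbf{Case 2: $X$ owns at least two active sets.}
Then $\ex(X)\ge3+3-1=5$.

\medskip\noindent\textbf{Case 3: $X$ owns exactly one active set $v$.}
If $X$ is plain, then by $(*)$ every child has $\kappa\ge1$.

If $\beta(v)\ge0$, then $\ex(X)\ge3+\beta(v)+\sum_Z\kappa(Z)$. This gives (b) and (c). It also gives (a), because $\C(X)=\{v\}$ when $X$ has no child.

So let $\beta(v)=-1$. Then $\ex(X)=3+\sum_Z\kappa(Z)-\iota(X)$, and (c) holds. Assume from now on that $X$ is plain or loose. The $a(v)\ge2$ fixed arms of the $\pi$-children of $v$ split $v$, so each lies inside a child of $X$. If the inner end of $e_X$ is not in $v$, then $\iota(X)=0$ by $(*)$, and (a) and (b) hold.

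It remains to treat the case where this inner end is in $v$. Then $d(v)\ge3a(v)+1$. Since $\beta(v)=-1$, equality holds and $o(v)=2$. Thus $v$ is neither a root nor attached, and every other incidence of $v$ lies in one of the fixed arms. This has two consequences for a child $Z$ of $X$.
\begin{itemize}
\item The outer end of $e_Z$ is not in $v$.
\item If $Z$ is anchored with color $v$, then $Z$ is one of the fixed arms. Indeed, the inner end of $e_Z$ lies in the bag of $Z$ and in some arm $M\subsetneq X$, which forces $M=Z$.
\end{itemize}
Also, $\ex(X)=2+\sum_Z\kappa(Z)$.

If $X$ is plain, then $\kappa(Z)=\ex(Z)$ for every child $Z$. So (a) can fail only if $X$ has a single child and that child is anchored. This child would be a fixed arm containing all $a(v)\ge2$ fixed arms, which is impossible.

If $X$ is loose with color $C$, then $\ex(X)\ge2$. Suppose that equality holds. Then every child $Z$ is anchored and the outer end of $e_Z$ lies in $C$. So the children have color $v$, and they are exactly the fixed arms. Hence $\C(X)$ is a branch with top $v$, and Lemma~\ref{lem:forest}(ii) gives $\pi(v)=C$. The bag of $X$ contains at least two incidences of $C$. If $X$ were capped by $M$, then $M$ would be an arm of $v$, but $v$ is not attached. This proves (b).
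\end{proof}

\subsection{The weighted inequality}

\begin{lemma}\label{lem:weighted}
The rates defined by \eqref{eq:rates} satisfy $\sum_{C\in\C}w(C)d(C)\le\frac92\sum_{C\in\C}w(C)$.
\end{lemma}
\begin{proof}
Put $\varphi(C)=\frac12-\beta(C)+\eta(C)\bigl(d(C)-\frac92\bigr)$. By Lemma~\ref{lem:count},
\[
\sum_C w(C)\bigl(\tfrac92-d(C)\bigr)=\sum_C\bigl(\tfrac92-d(C)\bigr)+\sum_C\eta(C)\bigl(d(C)-\tfrac92\bigr)\ge\sum_C\varphi(C).
\]
Let $\Phi(C)$ be the sum of $\varphi$ over $C$ and its descendants in the forest. We prove from the leaves up that
\[
\Phi(C)\ge\begin{cases}
0&\text{if $C$ is a root},\\
-t(C)&\text{if $C$ is attached},\\
t(C)&\text{otherwise.}
\end{cases}
\]
Summing over the roots then proves the lemma.

Fix $C$, and abbreviate $\eta=\eta(C)$, and similarly $a,d,o,\beta$. Let $t_1\ge t_2\ge\cdots$ be the $t$-values of its $\pi$-children. If there are fewer than two, add unattached dummy children of value $0$. Put $\psi_i=3\eta-t_i$ if the $i$-th child is attached, and $\psi_i=t_i$ otherwise.

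By \eqref{eq:rates}, $t_2\le3\eta\le2t_2$. So $\psi_i\ge0$ for $i\ge2$, and $\psi_1\ge3\eta-t_1$. With $\sigma=\eta(d-3a)-\beta$, the induction hypothesis gives
\begin{equation}\label{eq:Phi}
\Phi(C)\ge\tfrac12-\tfrac92\eta+\sigma+\psi_1+\psi_2 .
\end{equation}
Recall that $t_1\le\frac12$. For a non-root we have $t_2=3\eta$ and $t(C)=\frac12-t_1+\frac12\eta\ge0$. For a root we have $t_2=\frac32\eta$.

\medskip\noindent\textbf{Case 1: $C\in\B$.}
Then $C$ is attached, $a=0$ and $d\ge1$. So $\sigma\ge\eta-1$ and $\psi_1+\psi_2=t_1+3\eta$. By \eqref{eq:Phi}, $\Phi(C)\ge-\frac12+t_1-\frac12\eta=-t(C)$.

\medskip\noindent\textbf{Case 2: $C\notin\B$ and $a\le1$.}
Then $\sigma\ge0$. One of the first two children is unattached, so $\psi_1+\psi_2\ge3\eta-t_1+t_2$. Hence $\Phi(C)\ge\frac12-t_1+t_2-\frac32\eta$. This is at least $t(C)$ for a non-root, and at least $0$ for a root.

\medskip\noindent\textbf{Case 3: $a\ge2$.}
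Either $\beta=0$ and $d-3a\ge o$, or $\beta=-1$ and $\sigma\ge1\ge2\eta$. In both cases $\sigma\ge o\eta$. Hence
\[
\Phi(C)\ge\tfrac12-t_1+(o-\tfrac32)\eta+\psi_2 .
\]
If $C$ is neither a root nor attached, then $o=2$ and the right side is at least $t(C)$. If $C$ is attached, it is at least $-\frac12\eta\ge-t(C)$. If $C$ is a root, then $\psi_2=\frac32\eta$ and it is at least $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Section~\ref{sec:pd}, computing the rates \eqref{eq:rates} in each iteration. They do not depend on $J$, and by Lemma~\ref{lem:weighted} they satisfy \eqref{eq:key} with $\rho=9/2$. For $w\equiv1$, Lemma~\ref{lem:count} gives \eqref{eq:key} with $\rho=5$.
\end{proof}

\section{An $O(\log n)$-Approximation Algorithm for Pliable Functions}\label{sec:log}

In this section we prove Theorem~\ref{thm:pliable}(i). We do not assume property~$(\gamma)$. The minimal violated sets are pairwise disjoint, so their number equals the maximum number of pairwise disjoint violated sets. This number is at most $n$, and it never grows when edges are added. Repeated use of the next lemma therefore gives a feasible solution of cost at most $2\,\lp\sum_{\nu=1}^n1/\nu\le2(1+\ln n)\,\lp$.

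\begin{lemma}
Suppose that there are $\nu\ge1$ minimal violated sets w.r.t.\ $F$. In polynomial time we can find an edge-set $P$ with $c(P)\le2\,\lp/\nu$ such that there are fewer than $\nu$ minimal violated sets w.r.t.\ $F\cup P$.
\end{lemma}
\begin{proof}
Let $\F$ and $\C=\{C_1,\dots,C_\nu\}$ refer to $F$. Run the first stage of the WGMV algorithm from $F$, with $y=0$ and the original costs. Stop when an edge $e$ is picked that makes the number of minimal violated sets drop, and let $r$ be the elapsed time. The dual solution has value $\nu r$, so $r\le\lp/\nu$.

Before $e$ is picked, there are always $\nu$ disjoint minimal violated sets, so each contains exactly one $C_i$. The one that contains $C_i$ can only grow. Let $S_i$ be its value just before $e$ is picked. Every edge picked before $e$ has both ends in a single $S_i$. For $u\in S_i$, let $\tau(u)$ be the time at which $u$ joined the growing set.

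\medskip\noindent\textbf{Claim.} \emph{For each $u\in S_i$ there is a set $P_u$ of picked edges, with $c(P_u)=\tau(u)$, such that every $A\in\F$ with $\C(A)=\{C_i\}$ and $\delta_{P_u}(A)=\emptyset$ contains $u$.}

\medskip
For $u\in C_i$, take $P_u=\emptyset$. Otherwise, $u$ joined when an edge $g=ab$ was picked and the growing set changed from $S$ to $S'$, where $a\in S$ and $b\notin S$. Since $g$ is tight, $c_g=\tau(u)-\tau(a)$. Take $P_u=P_a+g$.

A set $A$ as in the claim contains $a$ by induction, and hence contains $b$. By Lemma~\ref{lem:basic}(ii), applied twice, $(A\cap S_i)\cup S\in\F$. This set lies inside $S_i$, and no edge picked up to and including $g$ covers it. So it contains $S'$. As $u\in S'\sm S$, we get $u\in A$. This proves the claim.

\medskip
Write $e=uv$, with $u\in S_1$ and $v\notin S_1$. Call an edge-set $P$ \emph{idle} if there are still $\nu$ minimal violated sets w.r.t.\ $F\cup P$. In that case each of them contains exactly one $C_i$, and we denote it by $A_i(P)$.

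Suppose first that $v\in S_j$ for some $j$. Then $c_e=2r-\tau(u)-\tau(v)$, so $P=P_u\cup P_v\cup\{e\}$ costs $2r$. If $P$ were idle, then $A_1(P)$ would contain $u$ and hence $v$, and $A_j(P)$ would also contain $v$. This is impossible.

Now suppose that $v$ lies in no $S_j$. Then $P=P_u+e$ costs $r$, and we are done unless it is idle. If it is, then $A=A_1(P)$ contains $u$ and $v$, and $A\cup S_1\in\F$ by Lemma~\ref{lem:basic}(ii). If $A$ were disjoint from $S_2,\dots,S_\nu$, then $A\cup S_1,S_2,\dots,S_\nu$ would be $\nu$ disjoint sets that are violated after $e$ is picked, contrary to the choice of $e$. So there is a node $z\in A\cap S_j$ with $j\ne1$.

The set $P'=P\cup P_z$ costs at most $2r$. If it were idle, then $z$ would lie both in $A_1(P')\supseteq A$ and in $A_j(P')$, which is impossible.
\end{proof}

\appendix

\section{No Choice of Rates Improves on $9/2$}\label{app:rates}

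\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Fix $m\ge2$ and a large $N$, and put $k=2N+2$. Take a cycle that visits $r,C_1,z_1,C_2,z_2,\dots,C_N,z_N$ in this order. Here $r$ and the $z_i$ are nodes, and each \emph{block} $C_i$ is a path with nodes $C_i(1),\dots,C_i(2m)$. The capacities are:
\begin{itemize}
\item $k+i$ on the edge entering $C_i$, and $k+N+1$ on the edge $z_Nr$;
\item $2k-i$ on the edges inside $C_i$;
\item $2k-i-1$ on the edge from $C_i$ to $z_i$.
\end{itemize}
The threshold is $3k$, and every pair of nodes is a link.

A cut with four or more edges is not small, and neither is a cut with two edges of the last two kinds. Two edges of the first kind form a small cut. The $j$-th edge of the first kind forms a small cut with an edge inside $C_i$ iff $j<i$, and with the edge from $C_i$ to $z_i$ iff $j\le i$. Thus the violated sets avoiding $r$ are exactly the intervals that begin with an entire block. The active sets are $C_1,\dots,C_N$ and $\{r\}$.

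Consider a \emph{run} of $2m+1$ consecutive blocks. Name them $L_m,H_m,\dots,L_1,H_1,Q$ in order, and let $z'_j$ be the node that follows $L_j$. For $j=1,\dots,m$ take the five links
\[
L_j(1)H_j(1),\quad z'_jH_j(2),\quad H_j(2)Q(2j-1),\quad H_j(3)Q(2j),\quad Q(2j)H_{j+1}(3),
\]
where $H_{m+1}(3)$ means $r$. These five links cover every violated interval that begins with $L_j$. The first of them also covers those that begin with $H_j$, and the link $Q(2m)r$ covers those that begin with $Q$.

Every one of these links is needed. The intervals that begin with $L_j$ and end at $L_j(2m)$, $H_j(1)$, $H_j(2)$, $Q(2j-1)$ and $Q(2j)$ are witness sets for the five links, respectively. The degrees of the blocks in the run add up to $m+(5m-1)+3m=9m-1$.

Choose $s\in\{0,\dots,2m\}$ uniformly at random. Skip the first $s$ blocks and divide the rest into runs, leaving at most $2m$ blocks over at the end. Take the links above in each run, and join each remaining block to $r$ by one link. This is a minimal cover. All active sets but at most $4m+1$ exceptional ones occupy each position of a run with equal probability. So they have expected degree $(9m-1)/(2m+1)$.

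For an active set $C$, join one node $p\in C$ to one node of each other active set. This star is also a minimal cover, since the side of a small cut that avoids $p$ contains an active set other than $C$. In the star, $C$ has degree $N$.

Now use, with probability $\varepsilon$, the star of a random exceptional set, and otherwise use the random cover above. If $N\ge5(4m+1)/\varepsilon$, then every active set has expected degree at least $(1-\varepsilon)(9m-1)/(2m+1)$. For large $m$ and small $\varepsilon$ this exceeds $\rho$. Taking expectations shows that \eqref{eq:key} cannot hold for all these covers.
\end{proof}

\section{An Integrality Gap Larger than Two}\label{app:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix an integer $q\ge1$ and put $N=5q+1$. The capacitated graph consists of three cycles that share one node $r$. Each cycle visits $r,v,C_1,\dots,C_N$ in this order, where $v$ is a node and each block $C_i$ is a path $C_i(1),\dots,C_i(7)$. The edge $rv$ has capacity $1$, the edges inside blocks have capacity $3$, and all other edges have capacity $2$. The threshold is $5$.

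A small cut consists of two edges of one cycle, with capacities $\{1,2\}$, $\{1,3\}$ or $\{2,2\}$. So the violated sets avoiding $r$ are, within each cycle, the intervals that begin at $v$ and the unions of consecutive blocks.

In each cycle, write $C_0(j)=v$ and $C_{N+1}(j)=r$ for all $j$. For $i=0,\dots,N$, \emph{layer} $i$ has the six unit-cost links $C_i(j+1)C_{i+1}(j)$, where $j=1,\dots,6$ is the \emph{index} of the link. The three nodes $v$ are joined by a triangle of links of cost $q$.

Put $x=1/12$ on the unit-cost links and $x=7/24$ on the triangle. A union of consecutive blocks is covered by two layers, so it receives $1$. An interval that begins at $v$ receives $7/12$ from the triangle. If it ends at $C_i(h)$ with $1\le i\le N$ and $h\le6$, it is also covered by $6-h$ links of layer $i-1$ and $h-1$ links of layer $i$. Otherwise it is covered by a whole layer. So $x$ is feasible, and
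\[
\lp\le\tfrac32(N+1)+\tfrac78q=\tfrac{67}{8}q+3 .
\]

Now consider an integral solution. In each cycle, at most one layer has no chosen link, since otherwise the blocks between two such layers are uncovered. So each cycle costs at least $N$.

Suppose that the node $v$ of some cycle meets no chosen triangle link. Then every layer of that cycle has a chosen link. Let $1\le i\le N$, and let $h$ be the largest chosen index in layer $i-1$. The interval from $v$ to $C_i(h)$ is covered, so layer $i$ has a chosen index at most $h-1$.

If five consecutive layers among $1,\dots,N-1$ had one chosen link each, their indices would be at most $5,4,3,2,1$. The next layer would then need an index at most $0$. Hence at least $q$ layers have two or more chosen links, and this cycle costs at least $N+q$.

With zero, one, or at least two triangle links, the solution therefore costs at least $3N+3q$, $3N+2q$, or $3N+2q$, respectively. So the optimum is at least $17q$, and $17q/(\frac{67}{8}q+3)$ tends to $136/67$.
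\end{proof}

\section{Lower Bounds for Pliable Functions}\label{app:pliable}

Both lower bounds use functions of the following form. Every node has a \emph{level} in $\{0,\dots,h\}$, and some node has level $h$. We are given pairwise disjoint non-empty \emph{groups}, each consisting of nodes of a single level below $h$. Put $f(S)=1$ iff $S=T\cup R$, where $T$ is a group and every node of $R$ has lower level than $T$.

Such a function is pliable. Let $A$ and $B$ come from the groups $T$ and $T'$. If $T=T'$, then $A\cap B$ and $A\cup B$ have value $1$. If $T\ne T'$ have the same level, then $A\sm B$ and $B\sm A$ have value $1$. If $T'$ has lower level than $T$, then $A\cup B$ and $A\sm B$ have value $1$.

For an edge-set $F$, let $S_T$ be the set of nodes reachable from $T$ in $(V,F)$. Some set coming from $T$ is violated iff $S_T\sm T$ has only nodes of lower level than $T$. In that case $S_T$ is the smallest such set. So the subroutine runs in polynomial time.

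In both constructions, $G$ is a disjoint union of paths with unit costs, and the nodes of each path are numbered $0,1,2,\dots$. The level of node $p$ is the largest $\ell\le h$ such that $2^\ell$ divides $p$. For a node $p$ of level $\ell<h$, the nodes $p\pm2^\ell$ have higher level, and the other nodes between them have lower level. Hence $F$ is feasible iff the following holds:
\begin{quote}
$(\dagger)$\quad Every group, of level $\ell$ say, has a node $p$ that $F$ connects to $p-2^\ell$ or to $p+2^\ell$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:pliable}(ii)]
Take one path with nodes $0,\dots,h2^h$. For each $\ell<h$, divide it into $2^{h-\ell-1}$ consecutive \emph{windows} of $h2^{\ell+1}$ edges. The $h$ nodes of level $\ell$ in each such window form a group.

A set that comes from this group contains each of its nodes $p$, and contains none of the nodes $p\pm2^\ell$. So at least $2h$ edges cover it. Thus $x\equiv1/(2h)$ is feasible, and $\lp\le2^{h-1}$.

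Let $F$ be feasible. Give each window of level $\ell$ the weight $2^\ell$, so that the total weight is $h2^{h-1}$. By $(\dagger)$, each window of level $\ell$ shares at least $2^\ell$ edges with some component of $F$, and we charge its weight to that component. A component with $\lambda$ edges is charged at most
\[
\sum_{\ell<h:\ 2^\ell\le\lambda}2^\ell\Bigl(2+\frac{\lambda}{h2^{\ell+1}}\Bigr)\le4\lambda+\frac{\lambda}{2}.
\]
Hence $|F|\ge\frac29h2^{h-1}\ge\frac29h\cdot\lp$. Since $n=h2^h+1$, the gap is $\Omega(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pliable}(iii)]
We use a result of Chleb\'ik and Chleb\'ikov\'a \cite{CC}: for every constant $\alpha$ there is a constant $\Delta$ such that approximating minimum dominating set within $\alpha$ is NP-hard in graphs of maximum degree $\Delta$. Take $\alpha=3\rho$, and let $\Gamma$ be such a graph.

Put $h=\Delta^2+1$. Greedily label the vertices of $\Gamma$ by numbers $\ell(u)\in\{0,\dots,h-1\}$, so that the labels in each closed neighborhood $N[a]$ are distinct. For each vertex $a$, create a path with nodes $(a,0),\dots,(a,2^h)$. For each vertex $u$ and each odd multiple $p<2^h$ of $2^{\ell(u)}$, create the group $\{(a,p):a\in N[u]\}$. The labelling makes the groups disjoint. The instance has polynomial size because $h$ is a constant.

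If $D$ is a dominating set, then the paths of the vertices in $D$ form a feasible solution of cost $2^h|D|$.

Conversely, let $F$ be feasible. Extend each component of $F$ by its own length in both directions, as far as its path allows. This gives an edge-set $F^+$ with $|F^+|\le3|F|$. For $i=1,\dots,2^h$, let $D_i$ be the set of vertices $a$ such that the $i$-th edge of the path of $a$ is in $F^+$.

Each $D_i$ is a dominating set. To see this, fix $u$, and let $p$ be the odd multiple of $2^{\ell(u)}$ such that the $i$-th edge lies between $p-2^{\ell(u)}$ and $p+2^{\ell(u)}$. By $(\dagger)$, for some $a\in N[u]$ the node $(a,p)$ lies in a component of $F$ of length at least $2^{\ell(u)}$. The extension of that component contains the $i$-th edge, so $a\in D_i$.

The smallest $D_i$ has size at most $3|F|/2^h$. Hence a $\rho$-approximate solution yields a $3\rho$-approximate dominating set.
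\end{proof}

\begin{thebibliography}{99}

\bibitem{B} I.~Bansal. A global analysis of the primal-dual method for pliable families. arXiv:2308.15714.

\bibitem{BCGI} I.~Bansal, J.~Cheriyan, L.~Grout, S.~Ibrahimpur. Improved approximation algorithms by generalizing the primal-dual method beyond uncrossable functions. \emph{Algorithmica} 86(8):2575--2604, 2024. arXiv:2209.11209.

\bibitem{CC} M.~Chleb\'ik, J.~Chleb\'ikov\'a. Approximation hardness of dominating set problems in bounded degree graphs. \emph{Information and Computation} 206(11):1264--1275, 2008.

\bibitem{CGNS} J.~Chuzhoy, A.~Gupta, J.~Naor, A.~Sinha. On the approximability of some network design problems. \emph{ACM Transactions on Algorithms} 4(2), 2008.

\bibitem{KR} P.~Klein, R.~Ravi. A nearly best-possible approximation algorithm for node-weighted Steiner trees. \emph{Journal of Algorithms} 19(1):104--115, 1995.

\bibitem{N10} Z.~Nutov. Improved approximation ratio for covering pliable set families. arXiv:2404.00683, 2024.

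\bibitem{N7} Z.~Nutov. Tight analysis of the primal-dual method for edge-covering pliable set families. \emph{MFCS 2025}, 82:1--82:14. arXiv:2504.03910.

\bibitem{Ntight} Z.~Nutov. A tight example for approximation ratio 5 for covering small cuts by the primal-dual method. arXiv:2512.08350, 2025.

\bibitem{NK} Z.~Nutov, E.~Koren. A 4.542-approximation for the Small Cuts Cover problem via a multi-rate primal-dual algorithm. arXiv:2611.22910, 2026.

\bibitem{SBC} M.~Simmons, I.~Bansal, J.~Cheriyan. A 5-approximation analysis for the Cover Small Cuts problem. Preprint.

\bibitem{SBC2} M.~Simmons, I.~Bansal, J.~Cheriyan. A bad example for Jain's iterative rounding theorem for the Cover Small Cuts problem. Preprint, 2025.

\bibitem{WGMV} D.~P.~Williamson, M.~X.~Goemans, M.~Mihail, V.~V.~Vazirani. A primal-dual approximation algorithm for generalized Steiner network problems. \emph{Combinatorica} 15(3):435--454, 1995.

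\end{thebibliography}

\end{document}
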